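\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{BigTheorem}{Theorem}
\renewcommand{\theBigTheorem}{\Alph{BigTheorem}}
\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Qal}{\mathbb{Q}^{\mathrm{al}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Ta}{\mathrm{Ta}}
\newcommand{\Kum}{\mathrm{Kum}}
\newcommand{\Heeg}{\mathrm{Heeg}}

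\begin{document}

\title[Nonvanishing of higher weight Heegner classes]
{A short proof of the nonvanishing of higher weight Heegner classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Following the work of Cornut and Vatsal in weight two, Howard showed that
the $\ell$-adic Heegner classes of a newform of weight $2k>2$ span spaces of
unbounded dimension over the ring class fields of $p$-power conductor.
We give a shorter proof, which does not use Ratner's theorem or any other
description of orbit closures or invariant measures. Reduction at a single
prime, together with Ihara's theorem on supersingular points, turns the problem
into a linear independence statement for periodic functions on $\SL_2(\Q_p)$,
and we prove that statement directly. The argument applies to every $\ell$
unramified in the quadratic field, including $\ell=p$.
\end{abstract}

\maketitle

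\section{Introduction}

\subsection{Statement of the main result}
\label{intro}

Let $f$ be a normalized newform of weight $2k>2$ on $\Gamma_0(N)$, with
$N\ge 4$. Embed its coefficient field in a finite extension $\Phi$ of $\Q_\ell$,
write $W_f$ for Deligne's representation \cite{deligne} over $\Phi$, and put
$V=W_f(k)$. Take an imaginary quadratic field $K$, of discriminant $D$, in which
every prime factor of $N$ splits, and a prime $p\nmid ND$. The ring class fields
$H[p^s]$ of $K$ form a tower with union $H[p^\infty]$. We write $G_0$ for the
torsion subgroup of $\mathcal{G}=\Gal(H[p^\infty]/K)$; it is finite.
The Heegner classes of conductor dividing $p^s$ span a subspace
\[
\Heeg_s(f)\subset H^1(H[p^s],V),
\]
whose definition is recalled in \S\ref{heegner}.

\begin{BigTheorem}\label{A}
Assume $\ell\nmid D$. For a character $\chi:G_0\to\Phi^\times$ put
$\pi_\chi=\sum_{\sigma\in G_0}\chi(\sigma)\sigma$. Then
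\[
\lim_{s\to\infty}\dim_\Phi \pi_\chi\Heeg_s(f)=\infty.
\]
\end{BigTheorem}

Under the stronger assumption $\ell\nmid pN\varphi(N)D\,(2k-2)!$ this is the main
theorem of Howard \cite{howard}, who extended the weight two results of
Cornut \cite{cornut} and Vatsal \cite{vatsal}. Howard proves three surjectivity
theorems modulo $\ell$. The first concerns the simultaneous reduction of CM
points at many inert primes, and rests on Ratner's orbit closure theorem
\cite{ratner95}. The second concerns the Kummer map on supersingular points, and
combines Ihara's theorem \cite{ihara} with arithmetic duality. The third extends
a theorem of Ribet on degeneracy maps.

Several later works treat related problems. Shah \cite{shah} gave a direct proof
of the relevant case of Ratner's theorem, by classifying the unipotent orbit
closures in products of quotients of $\SL_2$. In weight two, Zhang \cite{zhang}
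uses instead the equidistribution of Hecke points and the
Einsiedler--Lindenstrauss classification of joinings. When $\ell$ splits in $K$
there are finer nonvanishing results for generalized Heegner cycles, due to
Burungale \cite{burungale} for $\ell\ne p$ and to Castella and Hsieh \cite{CH}
for $\ell=p$. These depend on the formula of Bertolini, Darmon and Prasanna and
on the nonvanishing methods of Hida and Hsieh.

We keep the plan of Cornut, Vatsal and Howard: reduce at an inert prime, apply
Ihara's theorem, and separate the elements of $G_0$ by means of incommensurable
lattices. However, we prove none of the three surjectivity theorems. The only
dynamical statement we need is the following, in which
$u(t)=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$.

\begin{BigTheorem}\label{B}
Let $\Gamma_1,\dots,\Gamma_\nu$ be torsion-free discrete cocompact subgroups of
$G=\SL_2(\Q_p)$, no two of which are commensurable. Let $A$ be a finite abelian
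group and let $\phi_i:\Gamma_i\backslash G\to A$ be locally constant functions.
Suppose that for almost every $g\in G$ we have
\[
\phi_1(gu(t))+\dots+\phi_\nu(gu(t))=0
\]
for all $t$ outside a bounded set, which may depend on $g$. Then every $\phi_i$
is constant.
\end{BigTheorem}

This is easier than a density theorem because a linear relation can be shortened
by subtracting a translate of itself. We prove it in \S\ref{independence} from
Mautner's lemma, Doob's inequality, and an estimate for quadratic polynomials.

Theorem \ref{A} is deduced as follows. All Heegner classes are specializations
of one cohomology class on $Y_1(N)$. Modulo a suitable $\ell^n$, this class
defines a nontrivial \'etale cover of a modular curve. By Ihara's theorem,
Frobenius in this cover is a nonconstant function on the supersingular points in
characteristic $q$. If the dimensions in Theorem \ref{A} were bounded, we could
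choose one prime $q$ at which all the classes in question vanish modulo
$\ell^n$, and this would contradict Theorem \ref{B}. Since we need only a
nonconstant function, and are free to choose $n$, no duality theorem over finite
fields and no irreducibility modulo $\ell$ are required. Ribet's theorem is
replaced by a few lines of strong approximation.

The shearing of nearby orbits in \S\ref{independence} is the technique of Ratner
\cite{ratner83} and Margulis (see \cite[\S 2]{shah}), and Lemma \ref{apart} is a
simple instance of the avoidance estimates of Dani and Margulis \cite{DM}.
Treating a sum over a torsion subgroup by linear independence goes back to
Sinnott \cite{sinnott}. The proof of Lemma \ref{nonconstant} is the usual proof
of Ihara's lemma for definite quaternion algebras; compare \cite{DT}. For
$\ell=p$ we use the degeneration of the CM vector to a highest weight vector,
which appears in the definite setting in the work of Chida and Hsieh \cite{ChH}.

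\subsection{Notation and conventions}

We take $K\subset\Qal\subset\mathbb{C}$. The ring of finite ad\`eles of $\Q$ is
$\A$, and $\A^q$ is the same ring with the factor at $q$ omitted. Put
$\hat K=K\otimes\A$ and $K_r=K\otimes\Q_r$. Groups such as $\GL_2(\A^q)$ and
$G=\SL_2(\Q_p)$ are embedded in $\GL_2(\A)$ by setting the missing components
equal to $1$. Let $\cK(m)\subset\GL_2(\hat\Z)$ be the principal congruence
subgroup of level $m$.

Put $Y=Y_1(N)_{/\Q}$ and $\bar Y=Y_{/\Qal}$. For $N\mid m$, let $Y(m)$ be the
curve classifying elliptic curves with a basis $(P,Q)$ of the $m$-torsion, and
let $X(m)$ be its compactification. We map $Y(m)$ to $Y$ using the point
$(m/N)P$. Cohomology with $\ell$-adic coefficients is continuous cohomology.

\section{The universal Kummer class}

\subsection{The Kummer map}

Let $\cA$ be the lisse $\Z_\ell$-sheaf on $Y$ whose stalk at $(E,P)$ is
$(\Sym^{2k-2}\Ta_\ell E)(1-k)$. A basis of $\Ta_\ell E$ trivializes the Tate
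twist, through the Weil pairing. It therefore identifies this stalk with the
module $M=\Sym^{2k-2}\Z_\ell^2$ of forms of degree $2k-2$ in the standard basis
$e_1,e_2$. As $k>1$, every subgroup of finite index in $\SL_2(\Z)$ acts
irreducibly and nontrivially on $M\otimes\Q$. Hence $H^0(\bar Y,\cA^\vee)$ and
$H^2_c(\bar Y,\cA)$ vanish after tensoring with $\Q$.

By its construction, $V$ is the target of a nonzero Galois equivariant map
\[
\pi_f:H^1_c(\bar Y,\cA(1))\otimes\Q\to V
\]
which is invariant under the diamond operators. We use nothing else about $f$.

An \emph{augmented cycle} over a number field $L$ is a
$\Gal(\Qal/L)$-invariant element of $\bigoplus_{z\in Y(\Qal)}\cA_z$. It has a
Gysin class in $H^2_c(Y_{/L},\cA(1))$. The \emph{Kummer map}, denoted $\Kum$,
sends the cycle to the image of this class under
\begin{equation}\label{kummer}
H^2_c(Y_{/L},\cA(1))\to H^1\big(L,H^1_c(\bar Y,\cA(1))\otimes\Q\big)
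\xrightarrow{\pi_f}H^1(L,V),
\end{equation}
where the first arrow comes from the Hochschild--Serre spectral sequence. This
is the $f$-component of the map of \cite[\S 1.3]{howard}. That map is written
with $j_*\cA$ in place of $j_!\cA$, for $j:Y\to X_1(N)$ the inclusion, and the
two agree by functoriality along $j_!\cA\to j_*\cA$.

\subsection{Specialization}

The next proposition is a standard consequence of Poincar\'e duality.

\begin{Prop}\label{universal}
There is a class $\kappa\in H^1(Y,\cA^\vee\otimes V)$, nonzero on $\bar Y$, such
that
\[
\Kum(z,\Theta)=\langle z^*\kappa,\Theta\rangle
\]
for every number field $L$, every $z\in Y(L)$, and every
$\Gal(\Qal/L)$-invariant $\Theta\in\cA_z$.
\end{Prop}

\begin{proof}
Since $H^0(\bar Y,\cA^\vee\otimes V)=0$, inflation-restriction and Poincar\'e
duality give
\[
H^1(Y,\cA^\vee\otimes V)\cong H^1(\bar Y,\cA^\vee\otimes V)^{\Gal(\Qal/\Q)}
\cong\Hom_{\Gal(\Qal/\Q)}\big(H^1_c(\bar Y,\cA(1)),V\big).
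\]
Let $\kappa$ correspond to $\pi_f$, and consider
\[
H^2_c(Y_{/L},\cA(1))\xrightarrow{\cup\kappa}H^3_c(Y_{/L},V(1))
\xrightarrow{\mathrm{trace}}H^1(L,V).
\]
The Hochschild--Serre spectral sequence is compatible with cup products, so this
composition is (\ref{kummer}) up to a universal sign, which we absorb into
$\kappa$. By the projection formula it sends the Gysin class $z_*\Theta$ to
$\mathrm{trace}(z_*\langle z^*\kappa,\Theta\rangle)
=\langle z^*\kappa,\Theta\rangle$.
\end{proof}

Fix a Galois stable $\cO_\Phi$-lattice $T\subset V$ so large that $\kappa$ lifts
to $H^1(Y,\cA^\vee\otimes T)$. From now on $\kappa$ denotes such a lift.

\section{Families of CM points}

Fix an elliptic curve $E$ over $\Qal$ with complex multiplication by $\cO_K$,
and an ideal $\mathfrak N$ with $\cO_K/\mathfrak N\cong\Z/N\Z$.

\subsection{Heegner classes}
\label{heegner}

The Weil pairing identifies $(\Sym^2\Ta_\ell E)(-1)\otimes\Q$ with the traceless
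endomorphisms of $\Ta_\ell E\otimes\Q$. Let $\vartheta$ be a nonzero integral
element of the line spanned by $\sqrt D$, and put $\Theta=\vartheta^{k-1}$. For
an isogeny $\iota:E\to E'$ we call $\Q_\ell\,\iota(\Theta)$ the \emph{CM line} of
$E'$. It is spanned by the $(k-1)$st power of $\sqrt D\in\End(E')\otimes\Q$. So
if $E'$ is given a model over a field $L\supset K$, then $\Gal(\Qal/L)$ fixes
the CM line pointwise.

Suppose $\iota$ is cyclic of $p$-power degree, and that the ring class field of
$\End(E')$ lies in $H[p^s]$. The sum
\begin{equation}\label{cycle}
\sum_P\big((E',P),\iota(\Theta)\big)
\end{equation}
over the generators $P$ of $\iota(E[\mathfrak N])$ is then an augmented cycle
over $H[p^s]$. As in \cite[\S\S 2.1, 5.1]{howard}, $\Heeg_s(f)$ is the
$\Phi$-span of the Kummer images of these cycles.

\subsection{A parametrized family}
\label{family}

Choose a basis $e_1,e_2$ of $H_1(E(\mathbb{C}),\Z)$ such that $e_1/N$ generates
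$E[\mathfrak N]$. This embeds $\cO_K$ in $M_2(\Z)$. For $g\in\GL_2(\A)$ let $E_g$
be the curve, equipped with a quasi-isogeny from $E$, whose ad\`elic Tate module
is $g\hat\Z^2$. With the basis $ge_1,ge_2$ it defines compatible points on $Y$
and on all the $Y(m)$, which we denote by $x(g)$. The point on $Y(m)$ depends
only on $g\cK(m)$. The basis also identifies $\cA_{x(g)}$ with $M$, and the CM
line with $\Q_\ell\,g_\ell^{-1}\Theta$.

By the main theorem of complex multiplication \cite[Theorem 5.4]{shimura}, these
points are rational over $K^{\mathrm{ab}}$ and satisfy
\begin{equation}\label{reciprocity}
[\alpha]\,x(g)=x(\alpha g)\qquad(\alpha\in\hat K^\times),
\end{equation}
where $\alpha\mapsto[\alpha]$ is the Artin map, suitably normalized. Let
$F\subset K^{\mathrm{ab}}$ be the fixed field of
\[
\mathcal{U}=\{\alpha\in\hat\cO_K^\times:\ \alpha\equiv1\bmod N,\
\alpha_p\in\Z_p^\times\}.
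\]
It contains $H[p^\infty]$. The group $\mathcal{U}$ lies in $\cK(N)$ and commutes
with both $\hat K^\times$ and $G$. Hence $x(\alpha g)\in Y(F)$ for
$\alpha\in\hat K^\times$ and $g\in G$.

For $g\in G$, let $\theta_g\in M$ be the form $g_\ell^{-1}\Theta$ divided by the
first of its coefficients of largest absolute value. It lies on the CM line at
$x(\alpha g)$ for every $\alpha$, so we may define
\[
y(\alpha,g)=\langle x(\alpha g)^*\kappa,\theta_g\rangle\in H^1(F,T).
\]

\begin{Lem}\label{classes}
We have $y(\alpha,g)=[\alpha]\,y(1,g)$. The image of $y(1,g)$ in $H^1(F,V)$ is
the restriction of an element of some $\Heeg_s(f)$.
\end{Lem}

\begin{proof}
The first claim follows from (\ref{reciprocity}), since $\kappa$ is defined over
$\Q$. For the second, multiply $E\to E_g$ by a power of $p$ to obtain a cyclic
isogeny $\iota$ of $p$-power degree. The points in (\ref{cycle}) are the diamond
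translates of $x(g)$. Since $\pi_f$ is invariant under the diamond operators,
all the terms have the same Kummer image over $F$. By Proposition
\ref{universal}, this image is $y(1,g)$ times a nonzero scalar.
\end{proof}

\begin{Lem}\label{limit}
There is a nonzero $\theta\in M$ such that, for almost every $g\in G$, we have
$\theta_{gu(t)}\to\theta$ as $|t|\to\infty$.
\end{Lem}

\begin{proof}
If $\ell\ne p$ then $\theta_g$ does not depend on $g$. If $\ell=p$, write
$g^{-1}\Theta=Q(e_1,e_2)$, so that $(gu(t))^{-1}\Theta=Q(e_1,e_2-te_1)$. For
almost every $g$ we have $Q(0,1)\neq0$. The coefficient of $e_1^{2k-2}$ then has
degree $2k-2$ in $t$, and the other coefficients have smaller degree. Thus we may
take $\theta=e_1^{2k-2}$.
\end{proof}

\subsection{The genus subgroup}
\label{genus}

For each prime $r\mid D$ choose a uniformizer $\varpi_r$ of $K_r$. For a positive
squarefree $d\mid D$ put $\varpi_d=\prod_{r\mid d}\varpi_r\in\hat K^\times$. Class
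field theory gives
\[
\mathcal{G}=\hat K^\times\big/K^\times\A^\times
\textstyle\prod_{r\ne p}\cO_{K,r}^\times,
\]
so $\alpha\mapsto\alpha_p$ defines a homomorphism
$\mathcal{G}\to K_p^\times/K^\times\Q_p^\times$. Let $G_1$ be the intersection of
its kernel with $G_0$.

\begin{Lem}\label{G1}
The elements $[\varpi_d]$ are distinct, and they make up $G_1$.
\end{Lem}

\begin{proof}
The kernel consists of the classes of id\`eles with $\alpha_p=1$. Since
$K^\times\cap\Q_p^\times=\Q^\times$ in $K_p^\times$, it is isomorphic to
$\bigoplus_{r\ne p}K_r^\times/\Q_r^\times\cO_{K,r}^\times$. The summand at $r$ is
$\Z$ if $r$ is split, trivial if $r$ is inert, and of order two with generator
$\varpi_r$ if $r$ is ramified.
\end{proof}

Choose id\`eles $\alpha_1=1,\alpha_2,\dots,\alpha_\nu$ representing $G_0/G_1$,
each with almost all components equal to $1$. For $g\in G$ put
\begin{equation}\label{ychi}
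y_\chi(g)=\sum_{i,d}\chi([\alpha_i\varpi_d])\,y(\alpha_i\varpi_d,g)\in H^1(F,T).
\end{equation}
By Lemmas \ref{classes} and \ref{G1}, its image in $H^1(F,V)$ is the restriction
of an element of some $\pi_\chi\Heeg_s(f)$.

\section{Independence of periodic functions}
\label{independence}

This section contains the proof of Theorem \ref{B} and does not depend on the
others. Put $J=\SL_2(\Z_p)$, $U=u(\Q_p)$ and $\cX_i=\Gamma_i\backslash G$. Every
compact subgroup of $G$ acts freely on $\cX_i$, because $\Gamma_i$ is discrete
and torsion-free. For $I\subset\{1,\dots,\nu\}$ the group $G^I$ acts on
$\cX_I=\prod_{i\in I}\cX_i$, and $U$ acts diagonally. For $R$ a power of $p$ put
$\BB(R)=\{t\in\Q_p:|t|\le R\}$. Proportions of a ball are taken with respect to
Haar measure. We use two standard facts.

\smallskip
\emph{Mautner's lemma} \cite[\S 1.4]{BHV}. If $\Gamma\subset G$ is discrete,
every $U$-invariant element of $L^2(\Gamma\backslash G)$ is constant.

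\smallskip
\emph{Doob's inequality.} Let $\mu$ be a $U$-invariant probability measure on
$\cX_I$ and $W$ a Borel set. The points $y$ such that, for some $R$, at least
half of the $t\in\BB(R)$ satisfy $yu(t)\in W$ form a set of measure at most
$2\mu(W)$. This is the maximal inequality for martingales, since the averages
over the nested compact groups $u(\BB(R))$ are conditional expectations.

\subsection{Shearing}

Throughout, $C$ is a power of $p$ so large that $\eta_C=2pC^{-1/4}$ is at most
$1/2$. For $h=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in J$ and
$s\in\Q_p$ put
\[
h^s=u(-s)hu(s)=\begin{pmatrix}a-cs&P_h(s)\\c&d+cs\end{pmatrix},
\qquad P_h(s)=b+(a-d)s-cs^2.
\]
If $h\notin\pm U$ then $P_h$ is nonconstant. In that case let $R(h)$ be the
largest power $R$ of $p$ for which the Gauss norm
$\|P_h\|_R=\max(|b|,|a-d|R,|c|R^2)$ is at most $C$.

\begin{Lem}\label{polynomial}
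For $s\in\BB(R(h))$ we have $|P_h(s)|\le C$ and $|cs|\le\sqrt{|c|C}$. The
proportion of these $s$ with $|P_h(s)|\le\sqrt C$ is at most $\eta_C$.
\end{Lem}

\begin{proof}
The two bounds are immediate. Put $R=R(h)$. Maximality gives
$\|P_h\|_R>C/p^2$. So if $|P_h(s)|\le\sqrt C$ then
\[
\prod_z\frac{|s-z|}{\max(R,|z|)}=\frac{|P_h(s)|}{\|P_h\|_R}<(\eta_C/2)^2,
\]
where $z$ runs over the one or two roots of $P_h$ in $\Q_p^{\mathrm{al}}$. A root
with $|z|>R$ contributes the factor $1$. Hence $|s-z|<\eta_CR/2$ for some root
$z$, and each root accounts for a proportion at most $\eta_C/2$ of $\BB(R)$.
\end{proof}

Let $J_C\subset J$ be the open subgroup defined by $|c|\le 1/C$.

\begin{Lem}\label{apart}
Let $x,x'\in\cX_i$ lie in different orbits of $\pm U$. For all large $R$, the
proportion of $t\in\BB(R)$ with $x'u(t)\in xu(t)J_C$ is at most $\eta_C$.
\end{Lem}

\begin{proof}
Let $S\subset\Q_p$ be the set of all such $t$. For $t\in S$ write
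$x'u(t)=xu(t)h$ with $h\in J_C$. Then $h\notin\pm U$, and we put
$\BB_t=t+\BB(R(h))$. For $t+s\in\BB_t$ we have $x'u(t+s)=xu(t+s)h^s$. By Lemma
\ref{polynomial}, $h^s$ lies in the compact subgroup of $G$ defined by
\[
|a|,|d|\le1,\qquad |b|\le C,\qquad |c|\le1/C.
\]
This group contains $J_C$ and acts freely, so $t+s\in S$ if and only if
$h^s\in J_C$, that is, $|P_h(s)|\le1$. Thus $S$ fills a proportion at most
$\eta_C$ of $\BB_t$.

If $t+s\in S\cap\BB_t$ then $R(h^s)=R(h)$, because $P_{h^s}$ is the translate of
$P_h$ by $s$, and this translation preserves Gauss norms of radius at least
$|s|$. Hence $\BB_{t+s}=\BB_t$. As $p$-adic balls that meet are nested, any two
of the $\BB_t$ are equal or disjoint. At most one of them contains $0$. Once
$\BB(R)$ contains that one, it contains every $\BB_t$ that it meets, and the
lemma follows.
\end{proof}

\subsection{A limit measure}

Give $J$ volume one. Let $\mu_R$ be the distribution of the point
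$(\Gamma_igu(t))_i\in\prod_i\cX_i$, for $g$ uniform in $J$ and $t$ uniform in
$\BB(R)$. Fix a sequence $R\to\infty$ along which $\mu_R$ converges weakly. Let
$\mu$ be the limit and $\mu_I$ its projection to $\cX_I$. These are $U$-invariant
probability measures. Moreover $\mu_{\{i\}}$ is bounded by the Haar measure of
$\cX_i$, since this is true before passing to the limit.

The next lemma says that one coordinate does not determine another. It is the
only place in this section where incommensurability is used.

\begin{Lem}\label{thin}
Let $i\ne j$. Let $S\subset\cX_i\times\cX_j$ be a compact set such that
$(x,y),(x,y')\in S$ implies $y'\in y(J\cap\pm U)$. Then $\mu_{\{i,j\}}(S)=0$.
\end{Lem}

\begin{proof}
Since $J_C$ is open and contains $J\cap\pm U$, compactness gives an open and
closed set $S_C\supset S$ such that $(x,y),(x,y')\in S_C$ implies $y'\in yJ_C$.
We may enlarge $S_C$ to make it stable under $1\times J_C$. For $g\in G$ let
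$w_{C,R}(g)$ be the proportion of $t\in\BB(R)$ with
\[
(\Gamma_igu(t),\Gamma_jgu(t))\in S_C.
\]
Let $w_C$ be a weak-$*$ limit point of the $w_{C,R}$ in $L^\infty(G)$, with $R$
in our fixed sequence. Let $w$ be a weak-$*$ limit point of the $w_C$ as
$C\to\infty$. Then $0\le w\le1$, and $w$ is invariant under $U$ on the right and
under $\Gamma'=\Gamma_i\cap\pm\Gamma_j$ on the left. Also
$\int_Jw_C=\mu_{\{i,j\}}(S_C)$, so $\int_Jw\ge\mu_{\{i,j\}}(S)$. We show that
$w=0$.

Let $\Sigma\subset\Gamma_i$ be a finite set whose elements are distinct in
$\Gamma'\backslash\Gamma_i$. For almost every $g$, the points $\Gamma_j\gamma g$
with $\gamma\in\Sigma$ lie in distinct orbits of $\pm U$. Indeed, otherwise the
first column of $g$ is an eigenvector of an element of
$\gamma^{-1}\Gamma_j\gamma'$, for some $\gamma\ne\gamma'$ in $\Sigma$, and these
countably many matrices are not scalar. On the other hand, the points
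$\Gamma_i\gamma g$ all coincide. So by Lemma \ref{apart}, for large $R$ the sets
of $t$ counted by the various $w_{C,R}(\gamma g)$ overlap pairwise in a
proportion at most $\eta_C$ of $\BB(R)$. Therefore
\[
\limsup_{R\to\infty}\sum_{\gamma\in\Sigma}w_{C,R}(\gamma g)
\le1+(\#\Sigma)^2\eta_C
\]
for almost every $g$. By Fatou's lemma the same bound holds for $w_C$, and
letting $C\to\infty$ gives $\sum_{\gamma\in\Sigma}w(\gamma g)\le1$ almost
everywhere.

Now let $\Sigma$ exhaust $\Gamma'\backslash\Gamma_i$ and integrate over $\cX_i$.
We find that $w$ is integrable, and hence square integrable, on
$\Gamma'\backslash G$. By Mautner's lemma it is constant. As $\Gamma_i$ and
$\Gamma_j$ are incommensurable, $\Gamma'\backslash G$ has infinite volume, and so
$w=0$.
\end{proof}

\begin{Prop}\label{return}
Suppose $\#I\ge2$, fix $i\in I$, and let $Z\subset\cX_I$ be closed and
$U$-invariant. Let $\cV\subset G^I$ be the compact set of all $(u(b_j))_{j\in I}$
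with $b_i=0$ and $\sqrt C\le\max_j|b_j|\le C$. Then
\[
\mu_I\{y\in Z:\ y\cV\cap Z\ne\emptyset\}\ge\tfrac12\mu_I(Z).
\]
\end{Prop}

\begin{proof}
Fix $i'\in I\smallsetminus\{i\}$ and $0<\delta<1/C$. Let $J(\delta)\subset J$ be
the subgroup of matrices within $\delta$ of the identity, entry by entry. We
claim that for almost every $y\in Z$ there is an $h\in J(\delta)^I$ with
\begin{equation}\label{neighbor}
yh\in Z,\qquad h_i=1,\qquad h_{i'}\notin\pm U.
\end{equation}
The set of $y\in Z$ admitting such an $h$ is $\sigma$-compact. If its complement
in $Z$ had positive measure, it would contain a compact set of positive measure
lying in one of the finitely many orbits of $J(\delta)^I$. Two points of this
compact set with the same $i$th coordinate differ by an $h\in J(\delta)^I$ with
$h_i=1$, and hence with $h_{i'}\in\pm U$. Its projection to
$\cX_i\times\cX_{i'}$ would thus contradict Lemma \ref{thin}. This proves the
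claim.

Let $\cV_\delta\subset G^I$ be the compact set of elements within
$\sqrt{\delta C}$ of $\cV$, entry by entry, and put
$Z_\delta=\{y\in Z:y\cV_\delta\cap Z\ne\emptyset\}$. Given $y\in Z$ and $h$ as in
(\ref{neighbor}), let $R$ be the least of the $R(h_j)$ with $h_j\notin\pm U$. By
Lemma \ref{polynomial}, for $s\in\BB(R)$ each $h_j^s$ is within
$\sqrt{\delta C}$ of $u(P_{h_j}(s))$, and for at least half of these $s$ the
element $(u(P_{h_j}(s)))_j$ lies in $\cV$. For such $s$ we have
$yu(s)\in Z_\delta$, because $yu(s)h^s=yhu(s)\in Z$. Doob's inequality now gives
$\mu_I(Z)\le2\mu_I(Z_\delta)$. As $\delta\to0$, the closed sets $Z_\delta$
decrease to the set in the statement, by compactness.
\end{proof}

\subsection{Shortening a relation}

\begin{proof}[Proof of Theorem \ref{B}]
Call a nonempty family $(\psi_j)_{j\in I}$ of nonconstant, locally constant
functions $\psi_j:\cX_j\to A$ a \emph{relation} if the closed $U$-invariant set
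\[
Z=\Big\{y\in\cX_I:\ \sum_{j\in I}\psi_j(y_ju(t))\text{ is independent of }t\Big\}
\]
has positive measure for $\mu_I$. By hypothesis and dominated convergence, the
open and closed set on which $\sum_i\phi_i(y_i)=0$ has full measure for $\mu$.
It therefore contains the support of $\mu$, which is $U$-invariant. So if the
theorem fails, the nonconstant $\phi_i$ form a relation. Choose a relation with
$\#I$ minimal.

If $I=\{i\}$ then $Z$ has positive Haar measure, so $Z=\cX_i$ by Mautner's lemma.
Then $\psi_i$ is $U$-invariant, and so is constant by the same lemma. Hence
$\#I\ge2$.

Put $\Delta_b\psi_j(x)=\psi_j(xu(b))-\psi_j(x)$. The $b$ with $\Delta_b\psi_j=0$
form an open subgroup of $\Q_p$. It is proper by Mautner's lemma, and hence
bounded. If $\Delta_b\psi_j$ is constant, then $\#A\cdot b$ lies in this
subgroup. We may therefore choose $C$ so that $\Delta_b\psi_j$ is nonconstant
whenever $j\in I$ and $|b|\ge\sqrt C$.

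Fix $i\in I$. By Proposition \ref{return}, for all $y$ in a subset of $Z$ of
positive measure there is a $v=(u(b_j))_j\in\cV$ with $yv\in Z$. Subtracting the
sums at $yv$ and at $y$, we see that
\[
\sum_{j\in I}\Delta_{b_j}\psi_j(y_ju(t))\quad\text{is independent of }t.
\]
Only finitely many families $(\Delta_{b_j}\psi_j)_j$ arise from the compact set
$\cV$, so one of them has this property for a set of $y$ of positive measure.
Its $i$th member is zero, and at least one member is nonconstant. Discarding the
constant members leaves a shorter relation, which is a contradiction.
\end{proof}

\section{Ihara's theorem and the reduction of the family}
\label{reduction}

From now on $\ell\nmid D$, and $\theta$ is the vector of Lemma \ref{limit}.

\subsection{An \'etale cover}

For $n\ge1$ put $A=T/\ell^nT$ and $m=N\ell^{2n}$. On $Y(m)$ the level structure
makes $\theta$ a global section of $\cA/\ell^n\cA$, and we set
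\[
\xi=\langle\kappa,\theta\rangle\in H^1(Y(m),A).
\]
Let $Y^\circ\subset X^\circ$ be the geometric components of $Y(m)\subset X(m)$
containing $x(1)$.

\begin{Lem}\label{cover}
The class $\xi$ is unramified at the cusps of $X^\circ$. For some $n$ it is
nonzero on $Y^\circ_{/\Qal}$.
\end{Lem}

\begin{proof}
Work over $\mathbb{C}$, with base point $x(1)$. Then $\kappa$ is given by a
cocycle $\Gamma_1(N)\to\Hom(M,T)$. The map
$\gamma\mapsto\kappa(\gamma)(\theta)\bmod\ell^n$ is a homomorphism on
$\Gamma(N\ell^n)$, and $\xi$ is its restriction to
$\Gamma(m)=\pi_1(Y^\circ(\mathbb{C}))$. Every unipotent element of $\Gamma(m)$ is
an $\ell^n$th power in $\Gamma(N\ell^n)$, which proves the first claim.

Suppose that $\xi$ vanishes on $\Gamma(m)$ for every $n$. Then
$\kappa(\gamma)(\theta)\to0$ as $\gamma\to1$ in the $\ell$-adic topology of
$\Gamma(N)$. For $\delta\in\Gamma(N)$, the cocycle identity
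\[
\kappa(\delta^{-1}\gamma\delta)
=\delta^{-1}\kappa(\gamma)+(1-\delta^{-1}\gamma\delta)\kappa(\delta^{-1})
\]
shows that $\kappa(\gamma)(\delta\theta)\to0$ as well. The $\delta\theta$ span
$M\otimes\Q$, so $\kappa(\gamma)\to0$. Thus $\kappa$ is uniformly continuous on
$\Gamma(N)$, and extends to a continuous cocycle on its closure, an open subgroup
of $\SL_2(\Z_\ell)$.

This cocycle defines an extension of $\Q_\ell$ by $\Hom(M,V)$. Continuous finite
dimensional representations of $\ell$-adic Lie groups over $\Q_\ell$ are
analytic, and finite dimensional representations of $\mathfrak{sl}_2(\Q_\ell)$
are semisimple \cite{serre-lie}. So the extension splits on an open subgroup.
Hence $\kappa$ becomes a coboundary in $\Hom(M,V)$ on a subgroup of finite index
in $\Gamma_1(N)$, and therefore on $\Gamma_1(N)$ itself. This contradicts
Proposition \ref{universal}.
\end{proof}

Fix such an $n$. Fix also a number field $L_0\supset K(\mu_m)$ whose absolute
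Galois group acts trivially on $A$.

\subsection{Ihara's theorem}

We use the main theorem of \cite{ihara} in the following special case, in which
Ihara's model of the modular curve is the usual one.

\begin{Thm}[Ihara]\label{ihara theorem}
Let $m\ge3$, let $q\equiv-1\pmod m$ be prime, and let $X$ be a connected
component of $X(m)_{/\F_{q^2}}$. The supersingular points of $X$ are rational
over $\F_{q^2}$, and $X$ has no nontrivial connected finite \'etale cover in
which they all split completely.
\end{Thm}

Call a prime $q$ \emph{admissible} if it is inert in $K$, if
$q\equiv-1\pmod m$, and if $q\cO_K$ splits completely in $L_0$. For such a $q$
fix a $K$-embedding $\Qal\hookrightarrow K_q^{\mathrm{al}}$. By Deuring's
theorems the reduction $\bar E$ of $E$ is supersingular, and is linked to every
supersingular curve over $\F_q^{\mathrm{al}}$ by an isogeny of degree prime to
$q$. Moreover $\End(\bar E)$ is a maximal order in a quaternion algebra
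$B\supset K$ ramified exactly at $q$ and $\infty$. The action on Tate modules
identifies $B\otimes\A^q$ with $M_2(\A^q)$, compatibly with the embeddings of
$K$.

Let $B^1\subset B^\times$ be the subgroup of reduced norm one. We recall from
\cite[\S III.4]{vigneras} that every positive rational number is a reduced norm
from $B$, and that $B^1\SL_2(\Q_r)$ is dense in $\SL_2(\A^q)$ for every prime
$r\ne q$ (strong approximation).

\begin{Prop}\label{frobenius}
The following hold for all large admissible $q$.
\begin{enumerate}
\item $F\subset K_q$, and $x(g)\in Y(m)(K_q)$ for all $g\in\GL_2(\A^q)$.
\item For such $g$, the homomorphism
$x(g)^*\xi:\Gal(K_q^{\mathrm{al}}/K_q)\to A$ is unramified. Its value $\phi(g)$
at Frobenius is invariant under $B^1$ on the left and under
$\cK(m)\cap\GL_2(\A^q)$ on the right.
\item The function $\phi$ is not constant on $\SL_2(\A^q)$.
\end{enumerate}
\end{Prop}

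\begin{proof}
(a) The group $K_q^\times$ is generated by $\cO_{K,q}^\times$ and $-q$. Modulo
$K^\times$, the id\`ele $-q\in K_q^\times$ equals the scalar id\`ele with
component $1$ at $q$ and $-1/q$ elsewhere. This id\`ele and the elements of
$\cO_{K,q}^\times$ lie in $\mathcal{U}\cap\cK(m)$ and commute with
$\GL_2(\A^q)$. Now apply (\ref{reciprocity}).

(b) Over $L_0$ the class $\xi$ is an $A$-torsor on $Y(m)\cup X^\circ$. For large
$q$ it extends to an \'etale torsor on the standard model of this curve over
$\cO_{K,q}$; let $\bar\xi$ be its special fiber. The point $x(g)$ is integral,
since its $j$-invariant is. So $x(g)^*\xi$ is unramified, and $\phi(g)$ is the
value of $\bar\xi$ on the Frobenius of the reduction $\bar x(g)$. This point is
obtained from $\bar E$ in the way that $x(g)$ is obtained from $E$. An element
$b\in B^\times$ whose norm is a $q$-adic unit is a unit of
$\End(\bar E)\otimes\Z_{(q)}$, and so $\bar x(bg)=\bar x(g)$. This gives the left
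invariance, and the right invariance is clear.

(c) Every supersingular point is of the form $\bar x(g)$. Multiplying $g$ on the
left by some $b$ as above, we may assume that $\det g$ is a unit everywhere. If
the point lies on $X^\circ$, the Weil pairing shows that $\det g\equiv1\bmod m$,
and multiplying on the right by an element of $\cK(m)$ we may assume that
$\det g=1$.

So if $\phi$ has the constant value $a$ on $\SL_2(\A^q)$, then the homomorphism
$\bar\xi:\pi_1(X^\circ_{/\F_{q^2}})\to A$ takes the value $a$ on every
supersingular Frobenius. The same is true of the homomorphism which factors
through $\Gal(\F_q^{\mathrm{al}}/\F_{q^2})$ and sends Frobenius to $a$. By
Theorem \ref{ihara theorem}, applied to their difference, the two are equal.
Thus $\bar\xi$ is geometrically trivial on $X^\circ$. But the total space of the
torsor over $X^\circ$ is smooth and proper over $\cO_{K,q}$, so its two geometric
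fibers have the same number of connected components. This contradicts Lemma
\ref{cover}.
\end{proof}

\subsection{The periodic functions}

Let $q$ be as in Proposition \ref{frobenius}, and so large that every $\alpha_i$
has component $1$ at $q$. Define
\[
\psi(g)=\sum_d\chi([\varpi_d])\,\phi(g\varpi_d)\quad(g\in\GL_2(\A^q)),
\qquad
\phi_i(g)=\chi([\alpha_i])\,\psi(\alpha_ig)\quad(g\in G).
\]

\begin{Lem}\label{nonconstant}
The function $\phi_1=\psi|_G$ is not constant.
\end{Lem}

\begin{proof}
By strong approximation at $p$, it suffices to show that $\psi$ is not constant
on $\SL_2(\A^q)$. We pass from $\phi$ to $\psi$ one prime $r\mid D$ at a time,
each step replacing a left $B^1$-invariant function $\psi_0(g)$ by
$\psi_0(g)\pm\psi_0(g\varpi_r)$. Here $\psi_0$ is right invariant under
$\GL_2(\Z_r)$, because $r\nmid m$. By Proposition \ref{frobenius}(c) it is enough
to see that each step preserves nonconstancy.

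If the new function is constant on $\SL_2(\A^q)$, then the restriction of
$\psi_0$ to that group is right invariant under
$\varpi_r\SL_2(\Z_r)\varpi_r^{-1}$ as well as under $\SL_2(\Z_r)$. These are the
stabilizers of two adjacent vertices of the Bruhat--Tits tree, and so generate
$\SL_2(\Q_r)$ \cite[\S II.1.4]{serre-trees}. By strong approximation at $r$,
$\psi_0$ is then constant on $\SL_2(\A^q)$.
\end{proof}

\begin{Lem}\label{lattices}
The $\phi_i$ are locally constant, and are left invariant under torsion-free
discrete cocompact subgroups $\Gamma_i\subset G$, no two of which are
commensurable.
\end{Lem}

\begin{proof}
The function $\psi$ is right invariant under a compact open subgroup
$\cK'\subset\GL_2(\A^q)$. Let $\Gamma$ consist of the $\gamma\in B^1$ whose
prime-to-$p$ part $\gamma^p$ lies in $\bigcap_i\alpha_i\cK'\alpha_i^{-1}$. As $B$
is definite, $\gamma\mapsto\gamma_p$ makes $\Gamma$ a discrete cocompact subgroup
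of $G$ \cite[\S IV.1]{vigneras}. It is torsion-free if $\cK'$ is small enough.
For $\gamma\in\Gamma$ and $g\in G$ we have
\[
\psi(\gamma_p\alpha_ig)=\psi\big((\gamma^p)^{-1}\alpha_ig\big)
=\psi\big(\alpha_ig\cdot\alpha_i^{-1}(\gamma^p)^{-1}\alpha_i\big)=\psi(\alpha_ig).
\]
Thus $\phi_i$ is left invariant under
$\Gamma_i=\alpha_{i,p}^{-1}\Gamma\alpha_{i,p}$.

Suppose that $\Gamma_i$ and $\Gamma_j$ are commensurable, and put
$\beta=\alpha_{i,p}\alpha_{j,p}^{-1}\in K_p^\times$. Then
$\Gamma\cap\beta\Gamma\beta^{-1}$ is a lattice in $G$. It is therefore
nonabelian, and so spans the division algebra $B$ over $\Q$. Hence $\beta$
normalizes $B$, and the Skolem--Noether theorem gives $\beta\in b\,\Q_p^\times$
for some $b\in B^\times$. This $b$ commutes with $K$, so it lies in $K^\times$.
Thus $[\alpha_i\alpha_j^{-1}]\in G_1$, and $i=j$.
\end{proof}

\section{Nonvanishing of Heegner classes}

\begin{proof}[Proof of Theorem \ref{A}]
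The images of the spaces $\pi_\chi\Heeg_s(f)$ in $H^1(F,V)$ increase with $s$. It
suffices to show that their union $\mathcal{H}$ has infinite dimension. Suppose
that it does not.

The continuous cocycles $\Gal(\Qal/F)\to V$ with class in $\mathcal{H}$ then form
a finite dimensional space. Evaluation at finitely many group elements embeds
this space in a power of $V$, so those of its cocycles that take values in $T$
form a finitely generated $\cO_\Phi$-module. By \S\ref{genus}, every class
$y_\chi(g)$ with $g\in G$ is represented in this module. Hence the $y_\chi(g)$
have only finitely many images in $H^1(F,A)$. Choose a finite Galois extension
$L/\Q$, containing $L_0$, such that all these images vanish over $LF$.

By the Chebotarev theorem there are arbitrarily large primes $q$ whose Frobenius
class in $\Gal(L/\Q)$ is that of complex conjugation. Such a prime is admissible,
and we take one large enough for \S\ref{reduction} to apply. Then
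$L\subset K_q$, and $F\subset K_q$ by Proposition \ref{frobenius}(a). So every
$y_\chi(g)$ has trivial image in $H^1(K_q,A)$.

Suppose that $g\in G$ satisfies $\theta_g\equiv\theta\bmod\ell^n$. The image of
$y(\alpha_i\varpi_d,g)$ in $H^1(K_q,A)$ is then $x(\alpha_i\varpi_dg)^*\xi$. Since
$p\nmid D$, the elements $\varpi_d$ and $g$ commute. Evaluating (\ref{ychi}) at
Frobenius therefore gives
\[
0=\sum_{i,d}\chi([\alpha_i\varpi_d])\,\phi(\alpha_ig\varpi_d)
=\phi_1(g)+\dots+\phi_\nu(g).
\]
By Lemmas \ref{limit} and \ref{lattices}, the hypotheses of Theorem \ref{B} are
satisfied. Hence $\phi_1$ is constant, contrary to Lemma \ref{nonconstant}.
\end{proof}

\end{document}
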